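# Classical Correlations and the Exact Form Factor of a Disordered Chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantal-classical duality ties spectral statistics to correlations between periodic orbits. Cohen, Primack and Smilansky used it to find the scale of these correlations, and conjectured that in a complex billiard each class of orbits is correlated like a ballistic billiard of the volume it explores. For a disordered chain this gives the right breaktime but half of the right plateau.

We solve the problem for billiards whose cells are described by the circular ensembles. The form factor of the infinite chain is obtained in closed form, for every number of channels and every time, with or without time reversal symmetry. Without that symmetry we also sum all pairs of orbits in each class, on any tree of cells. The plateau of the chain is then shown to come from orbits whose explored length is logarithmic in time.

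For any arrangement of cells we determine the correlation scale and the scaling function of a fixed class. Both differ from the conjectured ones.

## I. INTRODUCTION

A trace formula turns the spectral form factor into a double sum over periodic orbits (POs). The diagonal terms account for short times [2], while saturation at long times requires correlations between different orbits [3]. Cohen, Primack and Smilansky (CPS) [1] deduced that in a $d$-dimensional chaotic billiard of volume $\Omega$, orbits of length $L$ are correlated on the scale

$$\lambda_0(L,\Omega)\ \propto\ (\Omega/L)^{1/(d-1)} . \tag{1.1}$$

For a billiard made of many cells they sorted the POs by the volume explored. Their conjecture of *ballistic-like correlations* (BLC) is that each class obeys (1.1) with its own volume. As a working hypothesis they also gave each class the ballistic scaling function. The resulting form factor of a disordered chain saturates at half of the correct value, as they pointed out. Three questions remain:

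- What is the form factor of the chain, at any time and any conductance?
- Which orbits produce its plateau?
- What are the actual correlation scale and scaling function of a class?

Much has been learned since. The orbit pairs behind universality were identified [4], and the method was extended to wires and arrays of cavities [5]. Schanz and Smilansky [6] summed the orbits for the return probability of a single-channel chain. The supersymmetric $\sigma$-model gave the form factor of a long wire in the limit of many channels, and Marinho and Micklitz completed this for all three symmetry classes [7]. Poisson and critical limits have been proved for band matrices [8]. Recent solutions at finite channel number give densities of states and Lyapunov exponents [9]. For one channel, the variances of traces are accessible through the circular ensemble at high temperature [10]. We know of no earlier formula for the form factor at an arbitrary channel number, nor of an exact resolution of it into classes.

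The purpose of this paper is to answer the three questions for cells described by random scattering matrices. The four displayed results are proved for that model. We prove nothing about an individual deterministic billiard.

**Section II** defines the model. **Section III** derives the form factor of the chain. **Section IV** sums the orbit pairs class by class and locates the origin of the plateau, for broken time reversal symmetry only. **Section V** replaces the BLC conjecture. Two asymptotic calculations are left to the appendices.

## II. GENERAL THEORY

### A. The trace formula

The cells $v$ are the vertices of a simple graph. A link $e=vv'$ has unit length and carries $N_e$ channels, so that cell $v$ has $M_v=\sum_{e\ni v}N_e$ channels. In a billiard at wavenumber $k$ one has $N_e\propto k^{d-1}$. The cell scattering matrices $S_v$ are independent. They belong to the circular unitary ensemble ($\beta=2$) or, with time reversal symmetry, to the circular orthogonal ensemble ($\beta=1$). One step of the quantum map $U$ carries a wave along a link and scatters it.

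An *itinerary* $\gamma=(v_1,\dots,v_L)$ is a closed walk with a marked starting point. Its amplitude $A_\gamma$ is the trace of the ordered product of the corresponding blocks of the $S_{v_i}$. It collects all POs that differ only in their channels. The trace formula, the form factor and the classical probability are

$$\operatorname{tr}U^L=\sum_\gamma A_\gamma,\qquad K(L)=\langle|\operatorname{tr}U^L|^2\rangle,\qquad P_\gamma=\prod_{i=1}^L\frac{N_{v_iv_{i+1}}}{M_{v_i}} . \tag{2.1}$$

### B. Classes

Multiply the rows and the columns of $S_v$ that belong to a link $e$ by $e^{i\phi}$. The ensemble is unchanged, and $A_\gamma$ acquires a factor $e^{i\phi}$ for each crossing of $e$. Itineraries with different crossing numbers are therefore uncorrelated.

Write $\gamma\in\mathcal A$ if the set of cells visited is exactly $\mathcal A$. It follows that $K=\sum_{\mathcal A}K_{\mathcal A}$, where

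$$K_{\mathcal A}(L)=\Big\langle\Big|\sum_{\gamma\in\mathcal A}A_\gamma\Big|^2\Big\rangle\ \equiv\ C_{\mathcal A}(L)\,\frac{2L}{\beta}\sum_{\gamma\in\mathcal A}P_\gamma . \tag{2.2}$$

The diagonal approximation sets the *correlation factor* $C_{\mathcal A}$ equal to one. According to the BLC conjecture this holds until $L$ is comparable with the Heisenberg time of the class, $L_H=\sum_{v\in\mathcal A}M_v$. For $\beta=2$ the working hypothesis is $C_{\mathcal A}=\min(1,L_H/L)$.

## III. THE DISORDERED CHAIN

Consider an infinite chain with $N$ channels in each link. All orbits have even length $L=2t$. For the class that explores $j$ given consecutive links put

$$\mathcal K_j(t)=\tfrac14K_{\mathcal A}(2t),\qquad \mathcal K(t)=\sum_{j\ge1}\mathcal K_j(t). \tag{3.1}$$

A ring of $n>2t$ cells has $K(2t)=4n\mathcal K(t)$ exactly. We shall need the Jacobi polynomials

$$J_n(\omega)=P^{(1,n-N)}_{N-1}(2\omega-1)=\sum_{k=0}^{N-1}\binom N{k+1}\binom{n-1}k(\omega-1)^k\omega^{N-1-k}. \tag{3.2}$$

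> **Result 1.** Let $N,t\ge1$. For $\beta=2$,
> $$\mathcal K(t)=t^2\int_0^1\omega^t\,J_t(\omega)^2\,\ln\frac1\omega\ d\omega . \tag{3.3}$$
> For $\beta=1$,
> $$\mathcal K(t)=t^2\int_0^1\frac{4\omega^{t+1}}{1+\omega}\Big[J_t^2-(1-\omega)\sum_{r=1}^{t-1}\omega^{r-1}J_{t+r}J_{t-r}+\omega^{t+N-1}J_{2t}\Big]\ln\frac1\omega\ d\omega . \tag{3.4}$$
> In both cases $\mathcal K(t)\to N$ as $t\to\infty$.

The limit $N$ is the plateau of a discrete spectrum, where the working hypothesis gives $N/2$. For one channel the formulas reduce to $t^2/(t+\beta/2)^2$. For $N\to\infty$ with $t/N^2\to\tau>0$, Eq. (3.3) gives

$$\mathcal K(t)/N\ \to\ e^{-2/\tau}I_0(2/\tau), \tag{3.5}$$

which is the $\sigma$-model result [7]. Both limits are taken in appendix A. We now derive (3.3) and (3.4).

### A. Adding one cell

Let $U_n$ describe the cells $0,\dots,n$ with absorbing outer openings. Fix $0<z<1$ and put $y=z^2$. By the trace formula,

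$$V_n\equiv\langle|\ln\det(1-\sqrt z\,U_n)|^2\rangle=\sum_t\frac{y^t}{t^2}\sum_{j\le n}(n-j+1)\mathcal K_j(t),$$

and hence

$$V(y)\equiv\sum_t\frac{y^t}{t^2}\,\mathcal K(t)=\lim_{n\to\infty}(V_n-V_{n-1}). \tag{3.6}$$

Let $w_n$ be the reflection matrix of this piece, seen from the right, and put $r=zw_{n-1}$. Denote the left reflection block of cell $n$ by $a^\dagger$, and let $h(a,b)=\det(1-ab^\dagger)$. A Schur complement shows that attaching cell $n$ increases the logarithm of the determinant by $X=\ln h(r,a)$. The overall phase of $a$ is uniform, so $X$ and $X^2$ have zero mean given the earlier cells. Thus

$$V_n-V_{n-1}=\langle|X|^2\rangle=2\langle(\operatorname{Im}X)^2\rangle . \tag{3.7}$$

### B. The stationary reflection matrix

The matrices $a$ and $r$ lie in the ball of $N\times N$ contractions, which are symmetric if $\beta=1$. We use the following standard facts [11]. The law of $a$ is

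$$d\mu(a)\propto h(a,a)^{\beta/2-1}da=h(a,a)^\nu\,d\iota(a),\qquad \nu=\beta N+1-\beta/2,$$

where $d\iota$ is the measure invariant under automorphisms of the ball. The automorphism $\varphi_r$ that exchanges $0$ and $r$ satisfies

$$h(\varphi_r(a),\varphi_r(b))=\frac{h(r,r)\,h(a,b)}{h(a,r)\,h(r,b)} . \tag{3.8}$$

For $w=\varphi_r(a)$, the matrix $1-w^\dagger w$ has the spectrum of

$$(1-a^\dagger a)(1-r^\dagger a)^{-1}(1-r^\dagger r)(1-a^\dagger r)^{-1}.$$

If $\mathsf t$ is the right-to-left transmission block of cell $n$, flux conservation gives

$$1-w_n^\dagger w_n=\mathsf t^\dagger(1-r^\dagger a)^{-1}(1-r^\dagger r)(1-a^\dagger r)^{-1}\mathsf t,\qquad \mathsf t\mathsf t^\dagger=1-a^\dagger a .$$

So $w_n$ and $w$ have the same singular values. By the invariance of $\mu$ under rotations of the channels, nothing else matters at the next step. We may therefore replace $w_n$ by $w$.

Equation (3.8) gives $h(r,a)=h(r,r)/h(r,w)$ and $h(a,a)=h(w,w)h(r,r)/|h(r,w)|^2$. Hence $\operatorname{Im}X=-\operatorname{Im}\ln h(r,w)$. Also, given the preceding matrix $w'$, the law of $w$ is

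$$h(zw',zw')^\nu\,|h(zw',w)|^{-2\nu}\,d\mu(w).$$

This density is bounded below because $z<1$, so the recursion converges in total variation to a unique stationary state. The key observation is that $|h(zw',w)|$ is symmetric in $w'$ and $w$. The recursion is therefore reversible, and two consecutive matrices have the stationary law

$$\text{const}\cdot|h(zw',w)|^{-2\nu}\,d\mu(w')\,d\mu(w). \tag{3.9}$$

Explicit stationary laws of this kind are known for continuous absorbing waveguides and for scalar continued fractions with beta coefficients [12].

Define $Z(\xi,\eta)=\iint h^{-\xi}\,\bar h^{-\eta}\,d\mu\,d\mu$, with $h=h(zw',w)$. Since $2(\operatorname{Im}\ln h)^2=|\ln h|^2-\operatorname{Re}(\ln h)^2$, we obtain

$$V(y)=\operatorname{Re}\frac{(\partial_\xi\partial_\eta-\partial_\xi^2)Z}{Z}\bigg|_{\xi=\eta=\nu}. \tag{3.10}$$

### C. A sum over partitions

We apply the expansion of Faraut and Korányi [13]. The polynomials on the ball split into orthogonal subspaces of $L^2(\mu)$, labelled by partitions $\kappa$ with at most $N$ rows. The subspace $\kappa$ is homogeneous of degree $|\kappa|$. Its dimension is $d_\kappa=s_\kappa(1^N)^2$ for $\beta=2$ and $d_\kappa=s_{2\kappa}(1^N)$ for $\beta=1$, where $s$ denotes a Schur function. If $\mathcal R_\kappa$ is its reproducing kernel, then

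$$h(a,b)^{-\xi}=\sum_\kappa\frac{(\xi)_\kappa}{(\nu)_\kappa}\mathcal R_\kappa(a,b),\qquad(\xi)_\kappa=\prod_{(i,j)\in\kappa}(\xi+c_{ij}),\qquad c_{ij}=j-1-\tfrac\beta2(i-1).$$

Orthogonality gives $Z=\sum_\kappa y^{|\kappa|}d_\kappa(\xi)_\kappa(\eta)_\kappa/(\nu)_\kappa^2$. Substituting in (3.10),

$$V(y)=\mathbb E\sum_{(i,j)\in\kappa}\frac1{(\nu+c_{ij})^2}, \tag{3.11}$$

where $\mathbb E$ is the normalized average over partitions with weight $y^{|\kappa|}d_\kappa$.

### D. Evaluation of the sum

Put $\lambda=\kappa$ for $\beta=2$ and $\lambda=2\kappa$ for $\beta=1$. For $0<\omega<1$ let $\mathcal C_\lambda=\sum_{(i,j)\in\lambda}\omega^{j-i}$. We compute $\mathbb E\,\mathcal C_\lambda$ by the method of difference operators [14]. Consider

$$\mathcal D=\sum_i\prod_{j\ne i}\frac{\omega x_i-x_j}{x_i-x_j}\ T_i,$$

where $T_i$ replaces $x_i$ by $\omega x_i$. Writing $s_\lambda(x_1,\dots,x_N)$ as a ratio of determinants shows that it is an eigenfunction, with eigenvalue

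$$\sum_i\omega^{\lambda_i+N-i}=\frac{\omega^N-1}{\omega-1}+(\omega-1)\,\omega^{N-1}\mathcal C_\lambda .$$

Apply $\mathcal D$ to the Cauchy sum if $\beta=2$, and to the Littlewood sum if $\beta=1$:

$$\sum_\lambda s_\lambda(x)s_\lambda(z,\dots,z)=\prod_i(1-zx_i)^{-N},\qquad\sum_\kappa s_{2\kappa}(x)=\prod_{i\le j}(1-x_ix_j)^{-1}.$$

Divide by the sum itself, write the sum over $i$ as residues at $\zeta=x_i$, and set all $x_i=z$. The residue at $\zeta=0$ is one, and we find

$$\omega^N+(1-\omega)^2\omega^{N-1}\,\mathbb E\,\mathcal C_\lambda=\oint_{|\zeta|=1}\frac{d\zeta}{2\pi i\zeta}\Big(\frac{\omega\zeta-z}{\zeta-z}\Big)^N\Big(\frac{1-z\zeta}{1-\omega z\zeta}\Big)^N\Big(\frac{1-\omega\zeta^2}{1-\omega^2\zeta^2}\Big)^{2-\beta}.$$

The binomial theorem gives $[(1-u)/(1-\omega u)]^N=\sum_ng_nu^n$, with $g_0=1$ and $g_n=(\omega-1)\omega^{n-N}J_n$ for $n\ge1$. The first factor of the integrand is $\omega^N\sum_n g_n(z/\omega\zeta)^n$. For $t\ge1$ the coefficient of $y^t$ in $\mathbb E\,\mathcal C_\lambda$ is therefore

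$$\frac{\omega^{1-t}}{(1-\omega)^2}\Big[g_t^2-(2-\beta)(1-\omega)\sum_{r=1}^t\omega^{r-1}g_{t+r}g_{t-r}\Big]. \tag{3.12}$$

Now insert $s^{-2}=\int_0^1\omega^{s-1}\ln(1/\omega)\,d\omega$ in (3.11). For $\beta=1$ we use also $\mathcal C_{2\kappa}=(1+\omega)\sum_{(i,j)\in\kappa}\omega^{2c_{ij}}$. This gives

$$V_{\beta=2}=\int_0^1\omega^{2N-1}\,\mathbb E\,\mathcal C_\lambda\,\ln\frac1\omega\,d\omega,\qquad V_{\beta=1}=\int_0^1\frac{4\omega^{2N}}{1+\omega}\,\mathbb E\,\mathcal C_\lambda\,\ln\frac1\omega\,d\omega .$$

Together with (3.6) and (3.12), these are (3.3) and (3.4).

## IV. THE ORIGIN OF THE PLATEAU

The preceding calculation does not distinguish between classes. In this section we take $\beta=2$ and sum the orbit pairs in each of them.

### A. Trees of cells

On a tree, an orbit crosses a link $e$ the same number $m_e$ of times in each direction. Let $Z_{\mathbf m}=L^{-1}\sum A_\gamma$, summed over the itineraries with given $\mathbf m=(m_e)$. Then $K_{\mathcal A}(L)$ is the sum of $L^2\langle|Z_{\mathbf m}|^2\rangle$ over the corresponding $\mathbf m$. For $p\ge0$ and $0\le q<N$ define

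$$D_N(p,q)=N\binom{N+p}p\binom{N-1}q,\qquad\Gamma^M_k(P,Q)=\frac1{P+Q+k}\sum_{i=0}^{k-1}\frac{\binom{k-1}i}{D_M(P+i,\,Q+k-1-i)} .$$

> **Result 2.** Consider any tree with any channel numbers. If the links with $m_e>0$ form a nonempty connected set, then
> $$\langle|Z_{\mathbf m}|^2\rangle=\sum\ \prod_eD_{N_e}(p_e,q_e)^2\ \prod_v\Gamma^{M_v}_{k_v}\Big(\sum_{e\ni v}p_e,\ \sum_{e\ni v}q_e\Big). \tag{4.1}$$
> Only explored links and cells enter, and $k_v$ is the number of explored links at $v$. The outer sum is over $p_e\ge0$ and $0\le q_e<N_e$ with $p_e+q_e=m_e-1$.

This is a finite sum of positive terms, valid also beyond the Heisenberg time. It is a time-domain counterpart of the $\sigma$-model recursion on the Bethe lattice [15].

To prove it, let $s_{p,q}$ be the Schur function of the hook $(p+1,1^q)$, and put $m=p+q+1$. We use the identities [14] $m\,s_{p,q}(1^N)=D_N(p,q)$ and

$$-\ln\det(1-A)=\sum_{p,q}\frac{(-1)^q}m\,s_{p,q}(A),\qquad\frac{\det(1+\eta A)}{\det(1-\theta A)}=1+(\theta+\eta)\sum_{p,q}\theta^p\eta^qs_{p,q}(A). \tag{4.2}$$

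Take a finite subtree. Give a round trip in link $e$ a factor $0<z_e<1$, and terminate each free opening by a strict contraction $r_e$, with $R_e=r_e^\dagger r_e$. Let $W=\langle|\ln\det(1-U)|^2\rangle$. When all $r_e=0$ we have $W=\sum_{\mathbf m}\langle|Z_{\mathbf m}|^2\rangle\prod z_e^{2m_e}$.

For a single cell, Schur orthogonality gives

$$W=\sum_{p,q}\frac{s_{p,q}(\oplus_eR_e)}{m\,D_M(p,q)} .$$

The second identity in (4.2) is multiplicative under direct sums. It follows that the coefficient in $W$ of a product $\prod s_{p_e,q_e}(R_e)$ over $k$ openings is $\Gamma^M_k(\sum p_e,\sum q_e)$.

Next join two subtrees, with reflection matrices $w_1$ and $w_2$, by a link $e$. The determinant is the product of their separate determinants, taken at $r_e=0$, and of $\det(1-z_ew_1w_2)$. The invariance of the ensemble allows us to replace $w_1$ by $uw_1u'$, with independent Haar unitaries $u,u'$, without changing the separate determinants. Averaging over $u,u'$ removes the cross terms. With $x=(p,q)$ we get

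$$W=W_1|_{r_e=0}+W_2|_{r_e=0}+\sum_xz_e^{2m}D_{N_e}(x)^2\,\alpha_1(x)\alpha_2(x),\qquad\alpha_i(x)=\frac{\langle s_x(w_i^\dagger w_i)\rangle}{D_{N_e}(x)^2}.$$

The same calculation with $r_e$ in place of $z_ew_2$ gives

$$W_1=W_1|_{r_e=0}+\sum_x\alpha_1(x)\,s_x(R_e). \tag{4.3}$$

Joining thus multiplies the coefficients of $s_x(R_e)$ on the two sides and supplies a factor $z_e^{2m}D_{N_e}(x)^2$. Induction on the number of cells proves (4.1). All series converge because $U$ is here a strict contraction.

### B. Classes of the chain

For $k=2$ the two terms of $\Gamma$ combine into

$$\Gamma_2^M(P,Q)=\frac{M\,P!\,Q!\,(M-Q-2)!}{(M+P+1)!}.$$

Equation (4.1) then gives

$$\mathcal K_j(t)=t^2\sum_{m_1+\dots+m_j=t}\sigma(x_1)\,T(x_1,x_2)\cdots T(x_{j-1},x_j)\,\sigma(x_j). \tag{4.4}$$

The sum is over states $x_i=(p_i,q_i)$ of size $m_i=p_i+q_i+1$. The factors are

$$\sigma(x)=\frac1m\prod_{c=-q}^p\frac{N+c}{2N+c},\qquad T(x,x')=B_{pp'}F_{qq'},$$

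$$B_{pp'}=N\binom{N+p}p\binom{N+p'}{p'}\frac{(p+p')!\,(2N)!}{(2N+1+p+p')!},$$

$$F_{qq'}=N\binom{N-1}q\binom{N-1}{q'}\frac{(q+q')!\,(2N-2-q-q')!}{(2N-1)!}.$$

Both $B$ and $F$ are symmetric stochastic matrices: their rows are beta mixtures of negative binomial and binomial laws. All the interference is thus expressed through two independent Markov chains.

As a check, take $N=t=2$. Equation (4.4) gives $\mathcal K_1=53/450$ and $\mathcal K_2=4/15$. Their sum, $173/450$, agrees with the independently derived (3.3).

We also need the sum rule

$$\sigma(x)+\sum_{x'}\frac{T(x,x')}{m'}=\frac1m . \tag{4.5}$$

To obtain it, terminate one opening of a single cell by $z\mathbb 1$ and apply (4.3) at the other. This gives $\langle s_x(w^\dagger w)\rangle/D_N(x)=\sigma(x)+\sum T(x,x')z^{2m'}/m'$. As $z\to1$ the matrix $w$ becomes unitary, and the left side tends to $1/m$.

### C. The explored length

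> **Result 3.** Fix $N$, and let $\Delta^2=N^3[\psi'(N)+\psi'(N+1)]$, where $\psi'$ is the trigamma function. For every real $\eta$,
> $$\lim_{t\to\infty}\ \sum_{j\,\le\,2N\ln t+\eta\Delta\sqrt{2\ln t}}\mathcal K_j(t)=N\,\Phi(\eta), \tag{4.6}$$
> where $\Phi$ is the standard normal distribution function.

The classes with $j\sim\sqrt t$ dominate the diagonal sum and carry the plateau in the BLC picture. By (4.6) their total contribution tends to zero. The plateau belongs to classes with $j\approx2N\ln t$, the logarithmic distance familiar from Mott's resonance argument [16]. Their classical weight is at most $(j+1)\cos^{2t}[\pi/(j+2)]$, which decays faster than any power of $t$. Interference in these classes is therefore strongly *constructive*.

For the proof, note that by (4.5) the kernel $mT(x,x')/m'$ defines a chain that is killed at $x$ with probability $m\sigma(x)$. Write $t^2=t\sum_im_i$ in (4.4), thereby marking one link. For any set $I$ of lengths this gives

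$$\mathcal K_I(t)\equiv\sum_{j\in I}\mathcal K_j(t)=\sum_x\frac tm\ \mathbb P_x(\Theta=t,\ j\in I). \tag{4.7}$$

Here two independent killed chains run left and right from the marked state $x$. The total number of states is $j$, and the sum of their sizes is $\Theta$. Appendix B shows that, as $m\to\infty$,

$$\Big(\frac\Theta m,\ \frac{j-2N\ln m}{\Delta\sqrt{2\ln m}}\Big)\ \to\ (\Sigma,\mathcal N) \tag{4.8}$$

in law. The limits are independent, $1\le\Sigma<\infty$, and $\mathcal N$ is standard normal.

Fix $0<\delta\ll\epsilon<1$ and an integer $t'\in((1-\delta)t,t]$. Take a marked configuration with $\Theta=t'$ and $m\ge\epsilon t$, and increase the marked $p$ by $t-t'$. This map is injective and preserves $j$. By the explicit formulas, a unit increase of $p$ multiplies $B_{pp'}$ or $\sigma(x)$ by at least $1-(2N+1)/(p+1)$. The weight is therefore multiplied by at least $1-c\delta/\epsilon$, where $c$ depends only on $N$. Averaging over $t'$,

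$$\mathcal K_I(t)\ \ge\ \frac{1-c\delta/\epsilon}{\lceil\delta t\rceil}\sum_{x:\ m\ge\epsilon t}\mathbb E_x\Big[\frac\Theta m\,;\ (1-\delta)t<\Theta\le t,\ j\in I\Big].$$

Let $I$ be the range in (4.6). There are $N$ states of each large size $m=st$. By (4.8) and Fatou's lemma,

$$\liminf\mathcal K_I\ \ge\ \Big(1-\frac{c\delta}\epsilon\Big)\frac{N\Phi(\eta)}\delta\int_\epsilon^1\mathbb E[\Sigma\,;\ 1-\delta<s\Sigma<1]\,ds .$$

The integral is at least $\delta\,\mathbb P(\Sigma\le(1-\delta)/\epsilon)$. Letting $\delta\to0$ and then $\epsilon\to0$ gives $\liminf\mathcal K_I\ge N\Phi(\eta)$. For the complement of $I$ the same argument gives $N(1-\Phi(\eta))$. The total tends to $N$ by Result 1, which proves (4.6).

## V. THE CORRELATION SCALE OF A CLASS

We now allow any graph of cells, in any dimension, and either value of $\beta$.

### A. The scaling function

Fix a finite connected set $\mathcal A$ of at least two cells. Let $\phi$ be its slowest classical decay mode, positive on $\mathcal A$ and zero outside:

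$$\sum_{v'}N_{vv'}\phi_{v'}=\Lambda M_v\phi_v\quad(v\in\mathcal A),\qquad\sum_vM_v\phi_v^2=1 .$$

Define

$$b=\sum_{v\in\mathcal A}\phi_v^2\sum_{v'}N_{vv'}\Big(\frac{\phi_{v'}}\Lambda-\phi_v\Big)^2 . \tag{5.1}$$

The inner sum includes neighbours outside $\mathcal A$. Hence $b>0$ whenever $\mathcal A$ has an exit, while $b=0$ for a whole closed billiard.

> **Result 4.** Let all channel numbers tend to infinity in fixed ratios, and let $L\to\infty$ through even values with $bL^2/2\to x>0$. Then
> $$C_{\mathcal A}(L)\to\frac{\sinh x}x\quad(\beta=2),\qquad C_{\mathcal A}(L)\to\sum_{k\ge0}f_kx^k\quad(\beta=1). \tag{5.2}$$
> The $f_k$ are positive, with $f_0=f_1=1$, $f_2=\frac56$, $f_3=\frac{41}{90}$. Setting $f_k=0$ for $k<0$, they satisfy for $k\ge2$
> $$(k+1)k(k-1)(2k-1)f_k=-(4k-1)(k-1)f_{k-1}+k(10k-9)f_{k-2}+10f_{k-3}-8f_{k-4}. \tag{5.3}$$

Gutkin and Osipov [17] found $\sinh x/x$ for open quantum graphs without time reversal symmetry, by summing the leading diagrams. The associated time scale and the low orders of the expansion are also known for open cavities [18]. Here we control all the remaining terms, for both symmetries and any network of cells.

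In this limit $L/L_H\to0$, so the BLC conjecture would give $C_{\mathcal A}\to1$. Both limits in (5.2) exceed one. *The conjecture therefore fails for every fixed class that has an exit.*

To find the actual scale, put $L_D=1/(bL_H)$, a classical time that does not depend on $k$. The crossover occurs at $L_H(k)=L^2/2L_D$ rather than at $L_H(k)=L$. CPS identify the correlation scale with the wavelength at the crossover. Their rule now gives

$$\lambda=\lambda_0\Big(\frac{L^2}{2L_D},\ \Omega_{\mathcal A}\Big)\ \propto\ L^{-2/(d-1)} . \tag{5.4}$$

For $j$ links of the chain, $\phi_v\propto\sin v\vartheta$ with $\vartheta=\pi/(j+2)$, and $b=\tan^2\vartheta/[4N(j+2)]$. For large $j$, $L_D\approx2j^2/\pi^2$ is the escape time. Extrapolated to $L\sim L_D$, Eq. (5.4) is comparable with (1.1). This suggests why the conjecture gave the right breaktime.

### B. The partners of an itinerary

Each visit of $\gamma$ to a cell has two *ends*, an entrance and an exit. The $2L$ ends carry two matchings: $\mathsf c$ pairs the ends of a visit, and $\mathsf l$ pairs the ends of a link crossing. Together they form one loop.

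We use the moment formulas of the circular ensembles [19]. The average of $n$ entries of $S$ times $n$ entries of $\bar S$ is a sum over channel-preserving bijections between their ends. For $\beta=2$ these must map entrances to entrances. The weight depends only on the matching $\mathsf c'$ pulled back from the conjugated entries. It is the coefficient of $\mathsf c'$ in

$$\prod_{i=1}^n(M+\mathsf J_i)^{-1}\mathsf c\quad(\beta=2),\qquad\prod_{i=1}^n(M+1+\mathsf J_{2i-1})^{-1}\mathsf c\quad(\beta=1),$$

provided $M\ge n$. Here $\mathsf J_i=\sum_{i'<i}(i'\,i)$ is a sum of transpositions, acting on entrances for $\beta=2$ and on all ends for $\beta=1$.

Apply this at each cell to $\langle A_\gamma\overline{\operatorname{tr}U^L}\rangle$. Pulling back the partner itinerary gives matchings $(\mathsf l',\mathsf c')$ that form one loop. Each such pair occurs $2L/\beta$ times, according to the starting point and direction of the partner. The channel sum gives a factor $N_e$ for each loop of $\mathsf l\cup\mathsf l'$ in link $e$. Using $\sum_\pi N^{\text{cycles}(\pi)}\pi=\prod_i(N+\mathsf J_i)$, we get

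$$\langle A_\gamma\overline{\operatorname{tr}U^L}\rangle=\frac{2L}\beta P_\gamma\,C_\gamma,\qquad C_\gamma=\prod_i\frac{M_{v_i}}{M_{v_i}+2-\beta}\ \cdot\ \chi\Big[\prod_i(1+\mathsf X_i)(1+\mathsf Y_i)^{-1}(\mathsf l,\mathsf c)\Big]. \tag{5.5}$$

The linear functional $\chi$ is one on a single loop and zero otherwise. The operators are sums of *switches*, each of which cuts two pairs and reconnects them:

- $\mathsf X_i$ switches crossing $i$ with an earlier crossing of the same link, with weight $1/N_e$. Parallel crossings give an untwisted switch. For $\beta=1$, antiparallel crossings also enter and give a twisted (orientation-reversing) switch.
- $\mathsf Y_i$ switches visit $i$ with an earlier visit to the same cell, with weight $1/(M_v+2-\beta)$. There is one untwisted switch, and for $\beta=1$ also one twisted switch.

Since classes are uncorrelated, $C_{\mathcal A}$ is the average of $C_\gamma$ over $\gamma\in\mathcal A$ with weights $P_\gamma$.

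### C. The limit

The prefactor of $\chi$ in (5.5) tends to one. Let $\varepsilon=2L/\min N_e$. The terms with $k$ switches have total absolute weight at most $2^{-k}(1-2\varepsilon)^{-2L}$. This is $O(2^{-k})$ uniformly in $\gamma$, because $L^2/N_e$ is bounded. We may therefore take the limit at fixed $k$. Terms in which two switches involve a common crossing or visit weigh $O(L^{2k-1}/N_e^k)$ and vanish. Each other term is a set of $k$ chords on the loop. Its value of $\chi$ depends only on the cyclic order of the endpoints and on the twists.

For closed walks within $\mathcal A$, the weight $P_\gamma$ is $\Lambda^L$ times the weight in the irreducible Markov chain

$$\widetilde P_{vv'}=\frac{N_{vv'}\phi_{v'}}{\Lambda M_v\phi_v}.$$

Its stationary frequencies are $\pi_v=M_v\phi_v^2$ and $\pi_{vv'}=\pi_{v'v}=N_{vv'}\phi_v\phi_{v'}/\Lambda$. The chain is reversible, so $\operatorname{tr}\widetilde P^L\ge1$ for even $L$. Requiring the walk to close thus increases probabilities by at most a constant factor. By the ergodic theorem, with probability tending to one, $\gamma$ visits all of $\mathcal A$ and approaches these frequencies on each fixed fraction of its length.

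The signed density of untwisted chords, per pair of times, therefore converges weakly to the uniform value

$$\sum_{v,v'}\frac{\pi_{vv'}^2}{N_{vv'}}-\sum_v\frac{\pi_v^2}{M_v}=b ,$$

where the first sum is over directed links. The equality follows by expanding the square in (5.1). The total weight of untwisted chords tends to $x$. For $\beta=1$ the same holds for twisted chords. The $(2k-1)!!$ pairings of the ordered endpoints have equal limiting weight, and so

$$C_{\mathcal A}\ \to\ \sum_k\frac{x^k}{k!}\,\frac{a_k}{(2k-1)!!}, \tag{5.6}$$

where $a_k$ counts the chord diagrams that leave a single loop.

By Wick's theorem, $a_k$ is the coefficient of $n$ in $\mu_k=\langle\operatorname{tr}H^{2k}\rangle$, where $H$ is an $n\times n$ Gaussian unitary or orthogonal matrix with unit off-diagonal variance. For $\beta=2$, Harer and Zagier [20] showed that $a_k=(2k-1)!!/(k+1)$ for even $k$, and that $a_k=0$ for odd $k$. This gives $\sinh x/x$.

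For $\beta=1$ we have $\mu_0=n$, $\mu_1=n^2+n$, and Ledoux's recursion [20]. With $l=2k-3$ it reads

$$\begin{aligned}(k+1)\mu_k={}&(4k-1)(2n-1)\mu_{k-1}+l(10k^2-9k-8n^2+8n)\mu_{k-2}\\&-5l(l-1)(l-2)(2n-1)\mu_{k-3}-2l(l-1)(l-2)(l-3)(l-4)\mu_{k-4}.\end{aligned}$$

Taking the coefficient of $n$ and setting $f_k=2^ka_k/(2k)!$ gives (5.3).

## APPENDIX A: LIMITS OF THE FORM FACTOR

Fix $N$, put $\omega=e^{-x/t}$, and let $\ell=L^{(1)}_{N-1}$ be the Laguerre polynomial. By (3.2), $J_n\to\ell(sx)$ when $n/t\to s$, and $|J_n|\le c(1+x)^{N-1}$ for $n\le2t$. Dominated convergence turns (3.3) into $\int_0^\infty xe^{-x}\ell(x)^2dx=N$.

For $\beta=1$ the case $N=1$ is explicit, so let $N\ge2$. The limit of (3.4) is

$$2\int_0^\infty xe^{-x}\Big[\ell(x)^2-\int_0^xe^{-s}\ell(x+s)\ell(x-s)\,ds+e^{-x}\ell(2x)\Big]dx .$$

The first term is $2N$. The third vanishes by orthogonality. With $u=x+s$ and $v=x-s$, the second is

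$$-\frac12\int_0^\infty ue^{-u}\ell(u)R(u)\,du,\qquad R(u)=\frac1u\int_0^u(u+v)\ell(v)\,dv .$$

The monic Laguerre polynomials of this family begin with $u^n-n(n+1)u^{n-1}$. Apart from the leading coefficient of $\ell$, it follows that

$$R(u)=\frac{2N+1}{N(N+1)}\,u^N-(2N-1)\,u^{N-1}+\dots$$

Hence $R$ is a multiple of $L^{(1)}_N$, plus $2\ell$, plus terms of lower degree. The second term equals $-N$, and the total is $N$.

For (3.5) we have $t\ge N$. Then $J_t$ is the orthogonal polynomial of degree $N-1$ for the weight $(1-\omega)\omega^{t-N}$, with squared norm $N/[t(N+t)]$. Thus (3.3) is $Nt/(N+t)$ times the mean of

$$\frac{\omega^N\ln(1/\omega)}{1-\omega}\ \le\ 1$$

under the probability density proportional to $(1-\omega)\omega^{t-N}J_t^2$. In the variable $u=t(1-\omega)/N$, this function tends locally uniformly to $e^{-u/\tau}$. At degrees $N+O(1)$, the three-term recurrence for multiplication by $u$ has diagonal entries tending to $2$ and off-diagonal entries tending to $-1$. So all moments of $u$ converge to those of $2-2\cos\theta$ with uniform $\theta$. This proves (3.5).

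## APPENDIX B: THE KILLED CHAIN

The kernel $B$ describes a branching process in a random environment, of the type studied in [21]. Let $\xi_1,\xi_2,\dots$ be independent copies of $G_{N+1}/G_N$, a ratio of independent gamma variables with the indicated shapes. Given $p_{i-1}$ and $\xi_i$, let $p_i$ be a sum of $p_{i-1}+1$ independent geometric variables on $\{0,1,\dots\}$ with mean $\xi_i$. A beta integral shows that the averaged kernel is $B$. In this appendix $E$ refers to the chain $T$ without killing.

Put $\Pi_i=\xi_1\cdots\xi_i$ and $\alpha_i=\xi_i(1+\alpha_{i-1})$, with $\alpha_0=0$. Starting from $p$, induction gives

$$E[(1-u)^{p_i}\,|\,\xi]=\frac1{1+\alpha_iu}\Big(1-\frac{\Pi_iu}{1+\alpha_iu}\Big)^p . \tag{B.1}$$

Since $E\xi^{-1}=1$, weighting each $\xi_i$ by $1/\xi_i$ defines a probability law $\widetilde E$, under which $\xi$ is distributed as $G_N/G_{N+1}$. Then $\ln\xi$ has mean $-1/N$ and variance $\Delta^2/N^3$. Moreover $\widetilde E\xi^s<1$ for $0<s<1$. By subadditivity of the square root, $\widetilde E\alpha_i^{1/2}$ is bounded in $i$.

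Let $\zeta$ be the number of steps made by one killed chain. For $p,i\ge1$ put $\rho=p\Pi_i$. Then

$$\mathbb P_x(\zeta\ge i)=E\,\frac m{m_i}=\frac mp\,\widetilde EH_i,\qquad H_i=\rho\,E[m_i^{-1}\,|\,\xi].$$

For $0<\delta<1$ we have

$$\frac\rho{\rho+\alpha_i+N}\ \le\ H_i\ \le\ \min\Big\{\rho,\ \ \frac1{1-\delta}+\frac\rho{\alpha_i}e^{-\delta\rho/\alpha_i}\ln(1+\alpha_i)\Big\}. \tag{B.2}$$

The lower bound is Jensen's inequality, since $E[p_i|\xi]=\rho+\alpha_i$ and $m_i\le p_i+N$. For the upper bound, use $m_i\ge p_i+1$ and integrate (B.1) over $0<u<1$. With $s=u/(1+\alpha_iu)$ this gives

$$E[m_i^{-1}\,|\,\xi]\le\int_0^{1/(1+\alpha_i)}\frac{e^{-\rho s}}{1-\alpha_is}\,ds ,$$

and we split the integral at $s=\delta/\alpha_i$.

Taking $\delta=1/2$ gives $H_i\le2+\ln(1+\alpha_i)$. Every moment of $H_i$ under $\widetilde E$ is thus bounded uniformly in $p$ and $i$.

Now let $i=N\ln m+\eta\Delta\sqrt{\ln m}+O(1)$ and $m\to\infty$. By the central limit theorem, $|\ln\rho|\to\infty$ in probability, and $\rho>1$ with limiting probability $1-\Phi(\eta)$. The $\alpha_i$ are tight, so (B.2) shows that $H_i-\mathbf 1_{\rho>1}\to0$ in probability, and hence in mean. Therefore

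$$\mathbb P_x(\zeta\ge i)\to1-\Phi(\eta). \tag{B.3}$$

For fixed $k$, the law of large numbers gives $m_i/m\to\Pi_i$ for $i\le k$. On survival, the killed chain has density $m/m_k$ relative to $T$. Its ratios $(m_i/m)_{i\le k}$ therefore converge in law to $(\Pi_i)_{i\le k}$ under $\widetilde E$. The later terms are controlled by the inequalities of Jensen and Hölder:

$$\mathbb E_x[(m_i/m)^{1/2};\ \zeta\ge i]=E(m/m_i)^{1/2}\le c\,\widetilde E(\Pi_iH_i)^{1/2}\le c'\,(\widetilde E\xi^{3/4})^{2i/3}.$$

This is summable, uniformly in $m$. Hence $\sum_{i=1}^\zeta m_i/m$ converges in law to the finite sum $\sum_i\Pi_i$, and is approximated in probability by its first $k$ terms.

Given the first $k$ states, $\ln m_k-\ln m$ is bounded in probability. By the Markov property and (B.3), the normalized lifetime still has the same Gaussian limit. The sum and the lifetime are therefore asymptotically independent. Combining the left and right chains gives (4.8).
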